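\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\cE{\mathcal{E}}
\newcommand\eps{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Gaussian approximation from zero-free regions in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\in\{0,\ldots,n\}^d$ be a random vector with probability generating function $f_X$. Michelen and Sahasrabudhe proved that, when $d=1$, a zero-free disc around $1$ forces $X$ to be nearly normal. We show that this remains true in every dimension, with an error per coordinate that does not depend on $d$. If $f_X$ has no zeros in the polydisc of radius $\delta$ around $(1,\ldots,1)$, then $X$ can be coupled with a Gaussian vector $G$ of the same mean and covariance so that
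\[ \frac1d\,\E|X-G|^2=O\left(\frac{(\log n)^5}{\delta^2}\right). \]
Nothing is assumed about the covariance. If $f_X$ has no zeros in a product of sectors of angle $\delta$, the numerator can be replaced by $\log^3(2+\delta\sigma)$, where $\sigma^2$ is the maximum variance. Both bounds are optimal apart from the power of the logarithm. We also prove a Berry--Esseen theorem for convex sets, and find, up to logarithms, the largest dimension in which a slightly smoothed $X$ must be Gaussian in total variation.
\end{abstract}

\maketitle

\section{Introduction}

A probability generating function with only real roots belongs to a sum of independent coin flips. Since the work of Harper \cite{Harper}, this has been a standard route to central limit theorems in combinatorics. Lebowitz, Pittel, Ruelle and Speer \cite{LPRS} discovered that far less is needed: if the variance is large, it is enough that the roots keep away from the point $1$. Michelen and Sahasrabudhe \cite{MS1,MS} then found the exact form of this principle. They showed that a random variable $X\in\{0,\ldots,n\}$ of variance $\sigma^2$ lies within Kolmogorov distance $O(\log n/(\delta\sigma))$ of a normal law if its generating function has no roots within $\delta$ of $1$. If the roots avoid the sector $|\arg z|<\delta$, the distance is $O(1/(\delta\sigma))$. See \cite{DGTT,EF} for further developments.

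The zero-free regions that occur in practice are, however, \emph{multivariate}. The theorems of Lee and Yang \cite{LY} and of Heilmann and Lieb \cite{HL} allow a separate variable at every vertex of a graph, and strong Rayleigh distributions \cite{BBL} are defined by a condition on all their variables at once. For a random vector $X\in\{0,\ldots,n\}^d$, write
\[ f_X(z_1,\ldots,z_d)=\E\, z_1^{X_1}\cdots z_d^{X_d}. \]
Answering a question of Ghosh, Liggett and Pemantle \cite{GLP}, Michelen and Sahasrabudhe proved a central limit theorem for real-stable $f_X$ in any fixed dimension, and deferred the question of a rate. Their proof goes through one-dimensional projections. In high dimension these say little about the joint law: a distribution can have nearly normal projections in all directions and still be far from every Gaussian.

In this paper we show that a zero-free region controls the whole joint law, and that it does so equally well in all dimensions. Throughout, $X$ has mean $\mu$ and covariance matrix $\Sigma$. The largest and smallest eigenvalues of $\Sigma$ are $\sigma^2$ and $\sigma_0^2$, and $|\cdot|$ is the Euclidean norm. All implicit constants are absolute.

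\begin{theorem}\label{thm:disc}
Let $n\geq2$, $d\geq 1$ and $\delta\in(0,1)$, and let $X\in\{0,\ldots,n\}^d$. Suppose that $f_X(z)\neq0$ whenever $|z_i-1|<\delta$ for all $i$. Then there is a coupling of $X$ with $G\sim N(\mu,\Sigma)$ for which
\[ \frac1d\,\E|X-G|^2=O\left(\frac{(\log n)^5}{\delta^2}\right). \]
\end{theorem}

Thus $X$ is a Gaussian vector plus an error of polylogarithmic size in a typical coordinate. The dimension may be arbitrarily large compared with $n$, and $\Sigma$ may be singular. As in one variable, the dependence on $n$ disappears if the discs are replaced by sectors.

\begin{theorem}\label{thm:sector}
Let $\delta\in(0,\pi]$ and let $X\in\{0,\ldots,n\}^d$. Suppose that $f_X(z)\neq0$ whenever $z_i\neq 0$ and $|\arg z_i|<\delta$ for all $i$. Then there is a coupling of $X$ with $G\sim N(\mu,\Sigma)$ for which
\[ \frac1d\,\E|X-G|^2=O\left(\frac{\log^3(2+\delta\sigma)}{\delta^2}\right). \]
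\end{theorem}

Section~\ref{sec:sharp} shows that the right-hand sides cannot be made smaller than $(\log n)^2/\delta^2$ and $1/\delta^2$, respectively. We have not been able to remove the remaining three logarithms.

A polynomial is \emph{real-stable} if it has real coefficients and no zeros with all $\im z_i>0$. It is \emph{Hurwitz stable} if it has no zeros with all $\re z_i>0$. For such generating functions, Theorem~\ref{thm:sector} supplies a rate in the multivariate theorem of \cite{MS} and allows the dimension to grow. We write $W_2(U,V)$ for the infimum of $(\E|U-V|^2)^{1/2}$ over all couplings.

\begin{corollary}\label{cor:stable}
If $f_X$ is real-stable or Hurwitz stable and $\sigma>0$, then
\[ W_2\big((X-\mu)/\sigma,\,N(0,\Sigma/\sigma^2)\big)=O\left(\frac{\sqrt d\,\log^{3/2}(2+\sigma)}{\sigma}\right). \]
\end{corollary}

This tends to zero when $\sigma\to\infty$ and $d=o(\sigma^2/\log^3\sigma)$. The left-hand side need not tend to zero when $d$ has order $\sigma^2$. By \cite{HL}, the Hurwitz stable case includes the numbers of vertices that a random matching leaves uncovered in $d$ disjoint sets, in any weighted graph.

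When the covariance is non-degenerate we also obtain bounds of Berry--Esseen type. To state both cases together, let
\[ (\kappa,\ell)=(\delta/\log n,\ \log n)\qquad\text{or}\qquad(\kappa,\ell)=(\delta,\ \log(2+\delta\sigma)), \]
according to whether $X$ satisfies the hypothesis of Theorem~\ref{thm:disc} or of Theorem~\ref{thm:sector}. From now on, $Z$ denotes a standard Gaussian vector in $\R^d$, independent of $X$.

\begin{theorem}\label{thm:BE}
Under either hypothesis, if $\sigma_0>0$ and $X^\ast=\Sigma^{-1/2}(X-\mu)$, then
\begin{equation}\label{eq:convex}
\sup_{K\text{ convex}}\big|\PP(X^\ast\in K)-\PP(Z\in K)\big|=O\left(\frac{d^{3/4}\ell}{\kappa\sigma_0}\right).
\end{equation}
Moreover, there is an absolute constant $C$ such that, for all $t\geq C\ell/\kappa^2$,
\begin{equation}\label{eq:TV}
d_{\mathrm{TV}}\big(X+\sqrt t Z,\,N(\mu,\Sigma+tI)\big)=O\left(\frac{d^{1/2}\ell}{\kappa\sigma_0}\right).
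\end{equation}
\end{theorem}

Some smoothing is needed in \eqref{eq:TV} because $X$ is discrete. The power $d^{1/2}$ there is best possible. For $d=1$, the bound \eqref{eq:convex} is weaker than the sharp results of \cite{MS} by the factor $\ell$.

Theorem~\ref{thm:disc} has the following consequence in the setting where the study of zeros began.

\begin{corollary}\label{cor:ising}
Consider the Ising measure proportional to $\exp(\sum J_{uv}s_us_v+\sum h_vs_v)$ on a finite set of spins, with all $J_{uv}\geq0$ and all $h_v\geq h\in(0,1)$. Partition the spins into any number $d$ of blocks of size at most $n$, where $n\geq2$. Then the vector $M$ of block magnetizations can be coupled with a Gaussian vector $G$ so that $d^{-1}\E|M-G|^2=O(h^{-2}(\log n)^5)$.
\end{corollary}

The bound does not involve the temperature, the geometry, the degrees or the size of the system.

We end the introduction by comparing these results with what is known about high-dimensional normal approximation. For a sum of $N$ independent, identically distributed vectors in the Euclidean unit ball, Zhai \cite{Zhai} proved the bound $W_2=O(\sqrt d\log N)$. Eldan, Mikulincer and Zhai \cite{EMZ} improved this to $O(\sqrt{d\log N})$, and Bentkus \cite{Bentkus} treated convex sets. Our theorems reach the same order $\sqrt d$ without any independence, mixing or convexity. Closest in spirit is the work of Zaitsev \cite{Zaitsev}. He deduces Gaussian approximation from an assumed bound on the third derivatives of the logarithm of the Laplace transform, at the cost of a higher power of $d$.

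\section{Outline of proof}

The zero-free hypothesis is used only along complex lines. In Section~\ref{sec:regular} we use the reflection argument of \cite{MS} to bound the higher cumulants of every projection $\la v,X\ra$, under every small exponential tilt, in terms of its variance and $\max_i|v_i|$. We call a vector with this property \emph{regular}. The rest of the paper shows that regular vectors are nearly Gaussian.

Fourier inversion cannot do this directly. When $d$ is large, the laws of $X$ and $G$ may be almost singular even after smoothing. We aim instead at the relative entropy $D(t)$ of $Y=X+\sqrt tZ$ with respect to the Gaussian of the same covariance. This needs only an \emph{upper} bound on the density of $Y$, and it tolerates errors that are exponentially large in $d$. Our main technical result, Lemma~\ref{lem:entropy}, says that $D(t)$ is at most about $d/t$.

In Section~\ref{sec:density} we bound the density of $Y$ by its saddle-point approximation. Frequencies outside the zero-free region are removed by replacing the Gaussian kernel with a band-limited majorant. The bound contains the determinant of a tilted covariance matrix, which may be far from the original matrix in operator norm. In Section~\ref{sec:det} we show that this happens in only a few directions. Grothendieck's inequality is what keeps the truncation errors here proportional to $d$.

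What remains is the expectation of a cubic polynomial, the first Edgeworth correction, whose size may be about $d/\sqrt t$. It is odd, so its Gaussian expectation vanishes. In Section~\ref{sec:cubic} we compare $Y$ with a Gaussian by Talagrand's inequality. This bounds the cubic term by $D(t)/2$ plus acceptable errors, and Section~\ref{sec:entropy} solves the resulting inequality for $D(t)$.

In Section~\ref{sec:proofs} we build a coupling whose cost is essentially $\int D(t)\,dt$ and deduce the theorems. Section~\ref{sec:sharp} gives the lower bounds.

\section{Definitions and basic properties}\label{sec:defs}

We write $\|v\|=\max_i|v_i|$, and $a\lesssim b$ for $a=O(b)$. Symmetric matrices are identified with bilinear forms.

\subsection{Regular vectors}
For a bounded random vector $X\in\R^d$, let
\[ \Lambda(\theta)=\log\E\,e^{\la\theta,X\ra}, \]
and let $\Lambda_\theta^{(k)}$ be its $k$th derivative at $\theta\in\R^d$, viewed as a symmetric $k$-linear form. We write $\E_\theta$ for expectation under the law tilted by $e^{\la\theta,X\ra}$. The covariance matrix of that law is $\Lambda''_\theta$.

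We say that $X$ is \emph{regular} if it is bounded, has mean zero, and satisfies
\begin{equation}\label{eq:regular}
|\Lambda_\theta^{(k)}(v,\ldots,v)|\leq k!\,\|v\|^{k-2}\big(\Lambda''_\theta(v,v)+|v|^2\big)
\end{equation}
for all $k\geq3$ and all $\theta,v\in\R^d$ with $\|\theta\|\leq1$. In this case the identity theorem gives
\begin{equation}\label{eq:series}
\E_\theta\,e^{z\la v,X\ra}=\exp\Big(\sum_{k\geq1}\Lambda_\theta^{(k)}(v,\ldots,v)\frac{z^k}{k!}\Big)\qquad\text{for }z\in\C,\ |z|\,\|v\|<1.
\end{equation}

For $X$ of mean zero and $t>0$, let $D(t)$ be the relative entropy of $X+\sqrt tZ$ with respect to $N(0,\Sigma+tI)$. It is finite, because $X+\sqrt tZ$ has a bounded density and finite variance.

\subsection{Standing notation}\label{sec:notation}
In Sections~\ref{sec:density}--\ref{sec:entropy}, $X$ is regular and $t\geq3$ satisfies $t\geq10^6\log(\sigma^2+t)$. We set
\[ Y=X+\sqrt tZ,\qquad A=\Sigma+tI,\qquad A_\theta=\Lambda''_\theta+tI,\qquad |v|_A^2=A(v,v). \]
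The extreme eigenvalues of $A$ are $\tau=\sigma_0^2+t$ and $S=\sigma^2+t$. We also put
\[ L=\log S,\qquad \rho^2=60L/\tau,\qquad \eta=\rho^2d,\qquad Q=[-\rho,\rho]^d. \]
Note that $L\geq13$ and $\rho\leq1/100$. The quantity $\eta$ is the unit in which we measure errors. From \eqref{eq:regular} and \eqref{eq:series} we have
\begin{equation}\label{eq:mgf}
\log\E\,e^{\la a,Y\ra}\leq\tfrac32|a|_A^2\qquad\text{whenever }\|a\|\leq1/2.
\end{equation}

\subsection{Three classical inequalities}

\begin{fact}[Talagrand \cite{Tal}]\label{fact:T}
If $W\in\R^d$ has relative entropy $D$ with respect to $N(0,I)$, then $W_2(W,Z)^2\leq2D$.
\end{fact}

\begin{fact}[Grothendieck; see \cite{Pis2}]\label{fact:G}
Let $B$ be a bilinear form on $\R^d$ with $|B(v,w)|\leq M$ for $v,w\in Q$. If the random vectors $U,W$ satisfy $\E U_i^2\leq\alpha^2\rho^2$ and $\E W_i^2\leq\beta^2\rho^2$ for all $i$, then $|\E B(U,W)|\leq2M\alpha\beta$.
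\end{fact}

\begin{fact}[Maurey and Pisier \cite{Pis1}]\label{fact:P}
Let $g,g'$ be independent copies of a non-degenerate centered Gaussian vector in $\R^d$. If $\xi:\R^d\to\R^m$ is Lipschitz and $\Phi:\R^m\to\R$ is convex and Lipschitz, then
\[ \E\,\Phi\big(\xi(g)-\E\xi(g)\big)\leq\E\,\Phi\big(\tfrac\pi2\,\nabla\xi(g)\,g'\big). \]
\end{fact}

\section{Zero-free implies regular}\label{sec:regular}

This section contains everything we need about zeros.

\begin{lemma}\label{lem:regular}
\begin{enumerate}
\item Under the hypothesis of Theorem~\ref{thm:disc}, we have $\sigma^2\leq24n/\delta^2$, and $\eps(X-\mu)$ is regular for $\eps=\delta/(64(3+\log n))$.
\item If $X\in\R^d$ is bounded and $\E\,e^{\la w,X\ra}\neq0$ for all $w\in\C^d$ with $\|\im w\|<\delta$, then $\eps(X-\mu)$ is regular for $\eps=\delta/32$. In particular, this holds under the hypothesis of Theorem~\ref{thm:sector}.
\end{enumerate}
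\end{lemma}

We begin in one variable. The next lemma is a form of the cumulant bound of \cite{MS}, and the reflection in its proof is theirs. Working with the normal derivative is a simplification in the manner of Eremenko and Fryntov \cite{EF}.

\begin{lemma}\label{lem:1d}
Let $R\geq1$, and let $F$ be holomorphic near the rectangle $|\re z|\leq R$, $|\im z|\leq1$ and real on the real axis. Suppose that $\re F(z)\leq F(\re z)$ and $|F''(z)|\leq B$ on the rectangle. Then, for $k\geq3$,
\[ |F^{(k)}(0)|\leq2^kk!\,\big(F''(0)+16Be^{-R}\big). \]
\end{lemma}

\begin{proof}
Let $u(x,y)=\re F(x+iy)$. Then $u_y=-\im F'$, so $|u_y|\leq B$. Also $F''(0)=-u_{yy}(0,0)\geq0$. Fix $h\in(0,1/2]$ and consider the harmonic function
\[ w(x,y)=u(x,y)-u(x,2h-y)+4B\sin(h-y)\frac{\cosh x}{\cosh R} \]
on $[-R,R]\times[0,h]$. It vanishes on the top side, and it is non-negative on the bottom side by hypothesis. On the vertical sides it is at least $-2B(h-y)+4B\sin(h-y)\geq0$. Hence $w\geq0$, and so $w_y(x,h)\leq0$. This says that
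\[ \im F'(x+ih)\geq-2B\frac{\cosh x}{\cosh R}\geq-b\qquad\text{for }|x|\leq1,\quad\text{where }b=8Be^{-R}. \]
Write $F'(z)=\sum a_jz^j$, with $a_j$ real. For $j\geq1$,
\[ 2^{-j}a_j=\frac2\pi\int_0^\pi\im F'(e^{i\phi}/2)\sin(j\phi)\,d\phi. \]
Since $\im F'+b\geq0$ on this semicircle and $|\sin j\phi|\leq j\sin\phi$, we obtain
\[ 2^{-j}|a_j|\leq j(a_1/2+4b/\pi)+2b\leq j(a_1/2+4b). \]
Finally, $a_1=F''(0)$ and $F^{(k)}(0)/k!=a_{k-1}/k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
Let $\Lambda$ be the function associated with $X$. Centering does not affect its derivatives of order two or more. Fix real $\theta,v$ with $\|\theta\|\leq1$ and $\|v\|=1$, and let
\[ F(z)=\Lambda(\eps\theta+8\eps zv). \]
Wherever $F$ is defined, the triangle inequality gives $\re F(z)\leq F(\re z)$. It suffices to prove
\begin{equation}\label{eq:goal}
|F^{(k)}(0)|\leq2^kk!\,\big(F''(0)+|v|^2\big)\qquad(k\geq3).
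\end{equation}
Indeed, for the vector $\eps(X-\mu)$, the $k$th derivative in \eqref{eq:regular} is $8^{-k}F^{(k)}(0)$, and $64\cdot4^{-k}\leq1$.

For (1), we first bound the Hessian, as in the proofs that zero-freeness implies spectral independence \cite{AASV,CLV}. Let $w\in\C^d$ with $\|w\|\leq\delta/4$, and put $z_i=e^{w_i}$, so that $|z_i-1|\leq\delta/2$. As a polynomial in its $i$th variable, $f_X$ has at most $n$ roots, all at distance at least $\delta/2$ from $z_i$. Hence $|\partial_i\Lambda(w)|\leq3n/\delta$. Cauchy's estimate along lines whose directions have unimodular coordinates gives
\[ \sum_j|\partial_i\partial_j\Lambda(w)|\leq24n/\delta^2\qquad\text{for }\|w\|\leq\delta/8. \]
The Hessian is symmetric, so its operator norm obeys the same bound. In particular $\sigma^2\leq24n/\delta^2$.

Now take $R=1+\log n$. On the rectangle of Lemma~\ref{lem:1d} we have $\|\eps\theta+8\eps zv\|\leq8\eps(R+2)=\delta/8$. So we may take $B=24n(8\eps)^2|v|^2/\delta^2\leq n|v|^2/24$, and \eqref{eq:goal} follows.

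For (2), $F$ is holomorphic on the strip $|\im z|<4$. For real $x$ we have $\re F(z)-F(x)\leq N|\re z-x|$, where $N$ is a bound for $8\eps|\la v,X\ra|$. The Borel--Carath\'eodory inequality on discs of radius $3$ with real centers shows that $|F''|\lesssim N$ on $|\im z|\leq1$. Letting $R\to\infty$ in Lemma~\ref{lem:1d} gives \eqref{eq:goal}.
\end{proof}

\section{A saddle-point bound for the density}\label{sec:density}

We now adopt the notation of Section~\ref{sec:notation}. The next lemma is a one-sided, high-dimensional version of the saddle-point approximation of Daniels \cite{Dan}.

\begin{lemma}\label{lem:density}
Let $p$ be the density of $Y$. For all $y\in\R^d$ and $\theta\in Q$,
\[ \log p(y)\leq\Lambda(\theta)+\tfrac t2|\theta|^2-\la\theta,y\ra-\tfrac12\log\det(2\pi A_\theta)+\cE(\theta), \]
where $0\leq\cE(\theta)\lesssim dL/t$. If $\eta\leq1$ and $A_\theta\succeq A/2$, then $\cE(\theta)\lesssim\eta$.
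\end{lemma}

We have no control of the characteristic function at high frequencies. To avoid them we use a majorant of Beurling--Selberg type (compare \cite{Vaaler}), for which a crude construction is enough. Let $\varphi$ be the standard normal density on $\R$, so that $\widehat\varphi(v)=e^{-v^2/2}$.

\begin{lemma}\label{lem:majorant}
For each $s\geq1$ there is a continuous, integrable function $M\geq\varphi$ with
\[ |\widehat M(v)|\leq\big(1+O(e^{-s^2/16})\big)\,e^{-v^2/2}\,\mathbf 1(|v|\leq s). \]
\end{lemma}

\begin{proof}
Fix a smooth even function $\chi:\R\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. Define $\varphi_1$ by $\widehat\varphi_1(v)=\chi(v/s)e^{-v^2/2}$. Both $\widehat\varphi-\widehat\varphi_1$ and its second derivative have $L^1$ norm $O(e^{-s^2/16})$. Therefore
\[ |\varphi(x)-\varphi_1(x)|\lesssim e^{-s^2/16}/(1+x^2). \]
Let $w$ be the convolution of the Cauchy and Fej\'er densities. Then $\widehat w(v)=e^{-|v|}(1-|v|)_+$ and $w(x)\gtrsim1/(1+x^2)$. Take $M=\varphi_1+Ce^{-s^2/16}w$ with $C$ large.
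\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:density}]
Let $\varphi_t$ be the density of $\sqrt tZ$. Completing the square gives
\[ p(y)=\exp\big(\Lambda(\theta)+\tfrac t2|\theta|^2-\la\theta,y\ra\big)\,\E_\theta\,\varphi_t(y-t\theta-X). \]
Put $r^2=60L/t$, so that $r\leq1/100$. We bound each of the $d$ factors of $\varphi_t$ by Lemma~\ref{lem:majorant} with $s=r\sqrt t$, noting that $e^{-s^2/16}\leq S^{-3}$. By Fourier inversion,
\[ \E_\theta\,\varphi_t(y-t\theta-X)\leq\frac{e^{O(dS^{-3})}}{(2\pi)^d}\int_{\|v\|\leq r}e^{-t|v|^2/2}\,\big|\E_\theta\,e^{i\la v,X\ra}\big|\,dv. \]
Only the even terms of \eqref{eq:series} contribute to the modulus. So, by \eqref{eq:regular}, the integrand is at most $\exp\big(-\tfrac12A_\theta(v,v)+2\|v\|^2A_\theta(v,v)\big)$. Let $g\sim N(0,A_\theta^{-1})$, let $q=A_\theta(g,g)$, and let $J=2\|g\|^2q$. Then the inequality of the lemma holds with
\[ \cE(\theta)=CdS^{-3}+\log^+\E\big[e^J;\|g\|\leq r\big]. \]
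The first term is $O(\eta)$, and $\eta\lesssim dL/t$. Since $q$ is chi-squared with $d$ degrees of freedom, the expectation is at most $(1-4r^2)^{-d/2}$. This proves the first claim.

Now suppose that $\eta\leq1$ and $A_\theta\succeq A/2$. Then $\tau\geq60dL\geq512d$ and $\log(2d)\leq L$. Each $g_i$ has variance at most $2/\tau$, so $\E\exp(\tau\|g\|^2/8)\leq2d$. By Jensen's inequality,
\[ \E\exp(64d\|g\|^2)\leq(2d)^{512d/\tau}\lesssim1. \]
We also have
\[ \E\exp\big(8r^2q\mathbf 1(q>8d)\big)\leq1+e^{-d}\,\E\,e^{q/4}\leq2. \]
On the event $\|g\|\leq r$ we have $4J\leq64d\|g\|^2+8r^2q\mathbf 1(q>8d)$. So Cauchy--Schwarz gives $\E[e^{2J};\|g\|\leq r]\lesssim1$. Moreover,
\[ (\E J^2)^{1/2}\leq 2(\E\|g\|^8\,\E q^4)^{1/4}\lesssim d\log(2d)/\tau\lesssim\eta. \]
Since $e^J\leq1+Je^J$, it follows that $\E[e^J;\|g\|\leq r]\leq1+O(\eta)$.
\end{proof}

\section{Controlling the determinant}\label{sec:det}

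Let $T=\Lambda_0^{(3)}$ be the third cumulant of $X$, and define the linear function
\[ \lambda(\theta)=\E\,T(\theta,g,g),\qquad g\sim N(0,A^{-1}). \]
For $\theta\in Q$, put $\eta_\theta=\rho^2(|\theta|_A^2+d)\geq\eta$. The goal of this section is the following estimate.

\begin{lemma}\label{lem:det}
For all $\theta\in Q$, we have $\log\det A_\theta\geq\log\det A+\lambda(\theta)-O(\eta_\theta L)$.
\end{lemma}

\subsection{Multilinear bounds}
Define the bilinear form $R_\theta$ by
\[ A_\theta=A+T(\theta,\cdot,\cdot)+R_\theta. \]

\begin{lemma}\label{lem:multi}
For $\theta,u,v,w\in Q$,
\begin{align}
|T(u,v,w)|&\lesssim\rho\big(|u|_A|v|_A+|v|_A|w|_A+|w|_A|u|_A\big),\label{eq:T}\\
|R_\theta(v,w)|&\lesssim\rho^2\big(|\theta|_A^2+|v|_A^2+|w|_A^2\big),\label{eq:R}\\
\Lambda(\theta)+\tfrac t2|\theta|^2&=\tfrac12|\theta|_A^2+\tfrac16T(\theta,\theta,\theta)+O(\rho^2|\theta|_A^2).\label{eq:Taylor}
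\end{align}
\end{lemma}

\begin{proof}
On the symmetric convex set $\{v\in Q:|v|_A\leq a\}$, regularity gives $|\Lambda_0^{(k)}(v,\ldots,v)|\leq k!\rho^{k-2}a^2$ for $k\geq3$. Polarization costs a factor $k^k/k!\leq e^k$. So for $v_1,\ldots,v_k$ in this set,
\begin{equation}\label{eq:polar}
|\Lambda_0^{(k)}(v_1,\ldots,v_k)|\leq e^kk!\,\rho^{k-2}a^2.
\end{equation}
For \eqref{eq:T}, we may assume $|u|_A\geq|v|_A\geq|w|_A>0$. Apply \eqref{eq:polar} to the vectors $(|v|_A/|u|_A)u$, $v$ and $w$, with $a=|v|_A$. For \eqref{eq:R}, apply \eqref{eq:polar} to each term of the Taylor series
\[ R_\theta(v,w)=\sum_{k\geq4}\frac{\Lambda_0^{(k)}(\theta,\ldots,\theta,v,w)}{(k-2)!}. \]
The expansion \eqref{eq:Taylor} follows from \eqref{eq:regular} and \eqref{eq:series}.
\end{proof}

By linearity, \eqref{eq:T} also holds on $2Q$.

\subsection{Clipping}
We want to apply these bounds to random vectors. When $d$ is large, such vectors have some coordinates outside $[-\rho,\rho]$. Let $v^\flat$ denote the vector obtained from $v$ by moving each coordinate to the nearest point of $[-\rho,\rho]$.

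\begin{lemma}\label{lem:clip}
Let $V$ be either $A^{-1}Y$ or a centered Gaussian vector whose coordinates have variance at most $1/\tau$. Then $\PP(|V_i|>\rho)\leq2S^{-10}$ for each $i$, and
\begin{equation}\label{eq:clip}
\E|V-V^\flat|_A^2\leq\eta.
\end{equation}
Moreover, let $B$ be $T(\theta,\cdot,\cdot)$ for a fixed $\theta\in2Q$, or $R_\theta$ for a fixed $\theta\in Q$. Then every random vector $U$ with $\max_i\E U_i^2\leq4\rho^2$ satisfies
\begin{equation}\label{eq:groth}
|\E B(U,V-V^\flat)|\lesssim\eta.
\end{equation}
In particular, $\E B(V,V)=\E B(V^\flat,V^\flat)+O(\eta)$.
\end{lemma}

\begin{proof}
Let $s=\rho\tau/3$. In both cases $\log\E\,e^{\pm sV_i}\leq3s^2/(2\tau)$. For $V=A^{-1}Y$ this is \eqref{eq:mgf} with $a=\pm sA^{-1}e_i$, since $\|a\|\leq s/\tau$ and $|a|_A^2\leq s^2/\tau$. Hence, for $x\geq0$,
\[ \PP(|V_i|>\rho+x)\leq2e^{-\rho^2\tau/6-sx}=2S^{-10}e^{-sx}. \]
Integrating gives $\E(V_i-V_i^\flat)^2\leq4S^{-10}/s^2\leq S^{-10}\rho^2$. This implies \eqref{eq:clip}, as $A\preceq SI$.

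Every $v\in Q$ has $|v|_A^2\leq S\eta$. So Lemma~\ref{lem:multi} shows that $|B|\lesssim S\eta$ on $Q\times Q$, and Fact~\ref{fact:G} gives \eqref{eq:groth}. For the last claim take $U=V+V^\flat$, and note that $\E V_i^2\leq1/\tau\leq\rho^2$.
\end{proof}

\subsection{The spectrum of the perturbation}
For a symmetric form $B$, write $\widetilde B=A^{-1/2}BA^{-1/2}$.

\begin{lemma}\label{lem:spectrum}
There is an absolute constant $C_0\geq1$ with the following property. Let $\theta\in Q$, and let $B$ be $T(\theta,\cdot,\cdot)$ or $A_\theta-A$. List the eigenvalues $\beta_1,\ldots,\beta_d$ of $\widetilde B$ in decreasing order of modulus, and put $k_0=\min\{d,\lfloor C_0\eta_\theta\rfloor\}$. Then
\[ \sum_{k\leq k_0}|\beta_k|\lesssim\eta_\theta,\qquad|\beta_k|\leq\tfrac12\ \text{ for }k>k_0,\qquad\sum_{k>k_0}\beta_k^2\lesssim\eta_\theta L. \]
Also $|\tr\widetilde R_\theta|\lesssim\eta_\theta$.
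\end{lemma}

\begin{proof}
Let $P$ be an orthogonal projection of rank at most $k\leq d$, and let $V=A^{-1/2}PZ$. Then $\tr(P\widetilde B)=\E B(V,V)$. Lemma~\ref{lem:clip} applies to $V$ and gives $\E|V^\flat|_A^2\leq2(k+\eta)\lesssim d$. By \eqref{eq:T} and \eqref{eq:R},
\begin{align*}
|\E T(\theta,V,V)|&\lesssim\rho|\theta|_A\sqrt{k+\eta}+\rho(k+\eta)+\eta\lesssim\sqrt{\eta_\theta k}+\eta_\theta,\\
|\E R_\theta(V,V)|&\lesssim\eta_\theta.
\end{align*}
Taking $P=I$ proves the last claim. Next, separate the positive from the negative numbers among $\beta_1,\ldots,\beta_k$, and use the two corresponding spectral projections. This gives
\[ k|\beta_k|\leq\sum_{j\leq k}|\beta_j|\lesssim\sqrt{\eta_\theta k}+\eta_\theta. \]
The first two claims follow if $C_0$ is large. We also get $\beta_k^2\lesssim\eta_\theta/k$ for $k>k_0$. If $k_0<d$, then $k_0+1\geq\rho^2d$, and so
\[ \sum_{k_0<k\leq d}\frac1k\leq1+\log(\rho^{-2})\lesssim L.\qedhere \]
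\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
Apply Lemma~\ref{lem:spectrum} with $B=A_\theta-A$, so that $\log\det A_\theta-\log\det A=\sum_k\log(1+\beta_k)$. Since $A_\theta\succeq I$, we have $1+\beta_k\geq1/S$ for every $k$. Therefore $\log(1+\beta_k)-\beta_k$ is at least $-L-|\beta_k|$ for $k\leq k_0$, and at least $-\beta_k^2$ for $k>k_0$. These errors sum to $O(\eta_\theta L)$. Finally, $\sum_k\beta_k=\lambda(\theta)+\tr\widetilde R_\theta$.
\end{proof}

\section{Cancelling the cubic term}\label{sec:cubic}

The cubic term in \eqref{eq:Taylor} and the linear term in Lemma~\ref{lem:det} combine into the odd polynomial
\[ \Psi(\theta)=T(\theta,\theta,\theta)-3\lambda(\theta). \]
In this section we bound its expectation in terms of the very entropy $D=D(t)$ that we wish to estimate.

\begin{lemma}\label{lem:cubic}
If $\theta=(A^{-1}Y)^\flat$, then $\E\Psi(\theta)\leq3D+O\big(\sqrt{\eta D}+\eta L\big)$.
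\end{lemma}

The main point is that the gradient of $\Psi$ is small at a clipped Gaussian vector. We measure the size of a linear functional $y$ on $\R^d$ by the convex, Lipschitz function
\[ \Phi(y)=\max_{u\in2Q}\Big(y(u)-\tfrac16|u|_A^2\Big). \]

\begin{lemma}\label{lem:gradient}
If $g\sim N(0,A^{-1})$ and $\gamma=g^\flat$, then $\E\,\Phi\big(T(\cdot,\gamma,\gamma)-\lambda\big)\lesssim\eta L$.
\end{lemma}

\begin{proof}
Let $\xi(g)=T(\cdot,g^\flat,g^\flat)$, which is a Lipschitz function of $g$. By Lemma~\ref{lem:clip}, the functionals $\E\xi(g)$ and $\lambda$ differ by $O(\eta)$ on $2Q$. So we may replace $\lambda$ by $\E\xi(g)$.

Let $g'=A^{-1/2}Z'$ be an independent copy of $g$. Let $g''$ agree with $g'$ on the coordinates $i$ where $|g_i|>\rho$, and vanish on the others. Almost surely, $\nabla\xi(g)g'=2T(\cdot,\gamma,g'-g'')$. By Fact~\ref{fact:P}, it is enough to prove
\begin{equation}\label{eq:pisier}
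\E\Big(\pi\,T(u,\gamma,g'-g'')-\tfrac16|u|_A^2\Big)\lesssim\eta L,
\end{equation}
where $u=u(g,g')\in2Q$ is the unique maximizer of the expression in brackets.

Condition on $g$. Apply Lemma~\ref{lem:spectrum} to $B=T(\gamma,\cdot,\cdot)$, and let $P$ be the projection onto the first $k_0$ eigenvectors of $\widetilde B$. Write
\[ g'-g''=W_0+W_1+W_2,\qquad W_0=A^{-1/2}(I-P)Z',\quad W_1=A^{-1/2}PZ',\quad W_2=-g''. \]
For the first piece,
\[ \pi B(u,W_0)\leq\pi|u|_A\,|\widetilde B(I-P)Z'|\leq\tfrac1{18}|u|_A^2+O\big(|\widetilde B(I-P)Z'|^2\big). \]
The last squared norm has conditional expectation $\sum_{k>k_0}\beta_k^2\lesssim\eta_\gamma L$.

Given $g$, each of $W_1$ and $W_2$ is a centered Gaussian vector whose coordinates have variance at most $1/\tau$. By \eqref{eq:groth}, we may therefore replace $W_j$ by $W_j^\flat$ at a cost of $O(\eta)$, for $j=1,2$. Then \eqref{eq:T} gives
\[ \pi B(u,W_j^\flat)\leq\tfrac1{18}|u|_A^2+O\big(\rho^2|\gamma|_A^2+|W_j^\flat|_A^2\big). \]

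Now average over $g$. By \eqref{eq:clip} we have $\E|\gamma|_A^2\lesssim d$, and so $\E\eta_\gamma\lesssim\eta$. Furthermore,
\[ \E|W_1|_A^2=\E k_0\lesssim\eta,\qquad\E|W_2|_A^2\leq\frac S\tau\sum_i\PP(|g_i|>\rho)\lesssim\eta. \]
By \eqref{eq:clip} again, $\E|W_j^\flat|_A^2\lesssim\eta$. Adding the three pieces proves \eqref{eq:pisier}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cubic}]
Let $V=A^{-1}Y$. By Fact~\ref{fact:T}, we can couple $V$ with $g\sim N(0,A^{-1})$ so that $\E|V-g|_A^2\leq2D$. Put $\gamma=g^\flat$ and $U=\theta-\gamma\in2Q$. By \eqref{eq:clip},
\[ \E|U|_A^2\leq6(D+\eta),\qquad\E|\theta|_A^2+\E|\gamma|_A^2\lesssim d. \]
Expanding $\Psi$ gives
\[ \Psi(\theta)=\Psi(\gamma)+3\big(T(U,\gamma,\gamma)-\lambda(U)\big)+3T(U,U,\gamma)+T(U,U,U). \]
The first term has mean zero, since $\gamma$ is symmetric and $\Psi$ is odd. By the definition of $\Phi$ and Lemma~\ref{lem:gradient}, the second has mean at most
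\[ \tfrac12\E|U|_A^2+O(\eta L)\leq3D+O(\eta L). \]
By \eqref{eq:T}, the last two terms are $O\big(\rho|U|_A(|\theta|_A+|\gamma|_A)\big)$. Their mean is therefore $O\big(\sqrt{\eta(D+\eta)}\big)$.
\end{proof}

\section{The entropy estimate}\label{sec:entropy}

We can now assemble our main technical result.

\begin{lemma}\label{lem:entropy}
There is an absolute constant $C_1$ for which the following holds. Let $X\in\R^d$ be regular, let $t\geq3$ and $L=\log(\sigma^2+t)$, and suppose that $t\geq10^6L$. Then
\[ D(t)\lesssim dL^2/t. \]
If in addition $\sigma_0^2\geq C_1dL$, then $D(t)\lesssim dL^2/\sigma_0^2$.
\end{lemma}

\begin{proof}
Let $V=A^{-1}Y$ and $\theta=V^\flat$. Since $Y$ has covariance $A$,
\[ D=\E\log p(Y)+\tfrac12\log\det(2\pi A)+\tfrac d2. \]
We bound $\log p(Y)$ by Lemma~\ref{lem:density} with this choice of $\theta$. Note that
\[ \tfrac12|\theta|_A^2-\la\theta,Y\ra=\tfrac12|\theta-V|_A^2-\tfrac12|V|_A^2, \]
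which has mean at most $(\eta-d)/2$. Also $\E\eta_\theta\lesssim\eta$. So \eqref{eq:Taylor} and Lemma~\ref{lem:det} give
\[ D\leq\tfrac16\E\Psi(\theta)+O(\eta L)+\E\,\cE(\theta). \]
By Lemma~\ref{lem:cubic}, the first term is at most $D/2+O(\sqrt{\eta D}+\eta L)$. As $D$ is finite, we conclude that
\[ D\lesssim\eta L+\E\,\cE(\theta). \]
The first claim follows, because $\eta$ and $\cE$ are both $O(dL/t)$.

For the second claim we have $\eta\leq60/C_1$, and it suffices to show that $\E\,\cE(\theta)\lesssim\eta$. Let $c=1/(2C_0)$. If $\eta_\theta\leq c$, then $k_0=0$ in Lemma~\ref{lem:spectrum}. In that case $A_\theta\succeq A/2$, and so $\cE(\theta)\lesssim\eta$. Since $\cE\lesssim d$ always, we need only show that
\begin{equation}\label{eq:rare}
\PP(\eta_\theta>c)\lesssim\rho^2.
\end{equation}

Let $x^2=c/(8\rho^2)$, and take $C_1$ so large that $\eta\leq c/2$ and $5^d\leq e^{x^2/48}$. If $\eta_\theta>c$, then $|\theta|_A>2x$, so either $|V-\theta|_A>x$ or $|V|_A>x$. The former has probability at most $\eta/x^2\lesssim\rho^2$.

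For the latter, choose a $\frac12$-net of size at most $5^d$ in the unit sphere of $|\cdot|_A$. If $|V|_A>x$, then $\la a,Y\ra>x/2$ for some $a$ in the net. We have $\|xa/6\|\leq x/(6\sqrt\tau)\leq1/2$, so \eqref{eq:mgf} gives $\PP(\la a,Y\ra>x/2)\leq e^{-x^2/24}$. Thus $\PP(|V|_A>x)\leq e^{-x^2/48}\lesssim\rho^2$, which proves \eqref{eq:rare}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:disc}, \ref{thm:sector} and \ref{thm:BE}}\label{sec:proofs}

\subsection{From entropy to couplings}
Applying Fact~\ref{fact:T} at a single value of $t$ would lose a power of $\sigma$. The next lemma uses all scales at once. The coupling is a martingale embedding of the kind used by Eldan, Mikulincer and Zhai \cite{EMZ}.

\begin{lemma}\label{lem:coupling}
If $X\in\R^d$ is bounded and has mean zero, and $0<t_1\leq\sigma^2$, then
\[ W_2\big(X,N(0,\Sigma)\big)^2\leq2dt_1+4t_1D(t_1)+4\int_{t_1}^{\sigma^2}D(t)\,dt. \]
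\end{lemma}

\begin{proof}
Let $\xi_s=sX+B_s$, where $B$ is an independent Brownian motion in $\R^d$. Let $m_s$ be the conditional mean of $X$ given $(\xi_u)_{u\leq s}$. We use two standard facts. The process $W_s=\xi_s-\int_0^sm_u\,du$ is a Brownian motion in the filtration of $\xi$ (see \cite{LS}). The mutual information between $X$ and $\xi_s$ equals $\frac12\int_0^s\E|X-m_u|^2du$ (see \cite{GSV}).

Let $\Gamma_s=\Sigma(I+s\Sigma)^{-1}$. The best linear estimate of $X$ from $\xi_s$ is $\Gamma_s\xi_s$, and its mean square error is $\tr\Gamma_s$. So $e_s=m_s-\Gamma_s\xi_s$ satisfies
\begin{equation}\label{eq:pyth}
\E|X-m_s|^2+\E|e_s|^2=\tr\Gamma_s.
\end{equation}
The mutual information equals $\frac12\log\det(I+s\Sigma)-D(1/s)$, and the derivative of $\log\det(I+s\Sigma)$ is $\tr\Gamma_s$. Therefore
\begin{equation}\label{eq:immse}
2D(1/s)=\int_0^s\E|e_u|^2\,du.
\end{equation}

Consider the martingale $M_s=m_s-\int_0^s\Gamma_u\,dW_u$, and put $J_s=\int_0^s\Gamma_ue_u\,du$. Since $\Gamma_s'=-\Gamma_s^2$, we have $d(\Gamma_s\xi_s)=\Gamma_se_s\,ds+\Gamma_s\,dW_s$. Hence $e_s=M_s-J_s$. By the martingale property,
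\begin{equation}\label{eq:mart}
\E|M_s|^2-\E|e_s|^2=2\,\E\la M_s,J_s\ra-\E|J_s|^2=2\int_0^s\E\la e_u,\Gamma_ue_u\ra\,du.
\end{equation}

Take $s=1/t_1$ and $G=\int_0^s\Gamma_u\,dW_u+G'$, where $G'\sim N(0,\Gamma_s)$ is independent of everything else. Then $G\sim N(0,\Sigma)$, and $X-G=(X-m_s)+M_s-G'$ is an orthogonal decomposition. By \eqref{eq:pyth} and \eqref{eq:mart},
\[ \E|X-G|^2=2\tr\Gamma_s+2\int_0^s\E\la e_u,\Gamma_ue_u\ra\,du. \]
Here $\tr\Gamma_s\leq dt_1$. For $u\leq s$, the operator norm of $\Gamma_u$ is at most
\[ \min\{\sigma^2,1/u\}=t_1+\int_{t_1}^{\sigma^2}\mathbf 1(u\leq1/t)\,dt. \]
Exchanging the integrals and using \eqref{eq:immse} completes the proof.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:disc} and \ref{thm:sector}}
First let $X$ be regular. Put $L_0=\log(2+\sigma)$ and $t_1=C_2L_0$. If $C_2$ is large enough, every $t\geq t_1$ satisfies the hypothesis of Lemma~\ref{lem:entropy}. We claim that
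\begin{equation}\label{eq:W2}
W_2\big(X,N(0,\Sigma)\big)^2\lesssim dL_0^3.
\end{equation}
If $\sigma^2<t_1$, the independent coupling has cost $2\tr\Sigma\leq2dt_1$. Otherwise $D(t)\lesssim dL_0^2/t$ on $[t_1,\sigma^2]$, and \eqref{eq:W2} follows from Lemma~\ref{lem:coupling}.

Now apply \eqref{eq:W2} to the regular vector $\eps(X-\mu)$ of Lemma~\ref{lem:regular}. We obtain a coupling with
\[ d^{-1}\E|X-G|^2\lesssim\eps^{-2}\log^3(2+\eps\sigma). \]
In Theorem~\ref{thm:sector}, $\eps=\delta/32$. In Theorem~\ref{thm:disc}, $\eps$ has order $\delta/\log n$ and $\eps\sigma\lesssim\sqrt n$. Both theorems follow. \qed

\medskip

The proof shows that Theorem~\ref{thm:sector} holds for every bounded $X\in\R^d$ satisfying the hypothesis of Lemma~\ref{lem:regular}(2), whether or not it takes integer values.

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
A Hurwitz stable $f_X$ satisfies the hypothesis of Theorem~\ref{thm:sector} with $\delta=\pi/2$. If $f_X$ is real-stable, then so is its homogenization, because its coefficients are non-negative \cite[Theorem 4.5]{BBL}. Multiplying all variables by $i$ shows that the homogenization is Hurwitz stable, and hence so is $f_X$.
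\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ising}]
Let $X_i$ count the negative spins in the $i$th block. Up to a non-zero factor, the partition function is a polynomial in the variables $e^{-2h_v}$. The Lee--Yang theorem \cite{LY} says that this polynomial has no zeros in the open unit polydisc. Hence $f_X(z)\neq0$ when all $|z_i|<e^{2h}$, and Theorem~\ref{thm:disc} applies with $\delta=h$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:BE}}
After scaling by Lemma~\ref{lem:regular}, it suffices to treat a regular $X$ and to prove the two bounds with $\kappa=1$ and $\ell=L_0$. We may assume that $\sigma_0^2$ exceeds a large multiple of $dL_0$, since otherwise both bounds are trivial.

The second part of Lemma~\ref{lem:entropy} gives $D(t_1)\lesssim dL_0^2/\sigma_0^2$. Pinsker's inequality then gives \eqref{eq:TV} for $t=t_1$. Adding further independent noise cannot increase the total variation distance, so \eqref{eq:TV} holds for all $t\geq t_1$.

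For \eqref{eq:convex}, let $G\sim N(0,\Sigma)$ and let $Z'$ be a standard Gaussian independent of $G$. By \eqref{eq:TV}, we can couple $(X,Z)$ with $(G,Z')$ so that
\[ X+\sqrt{t_1}Z=G+\sqrt{t_1}Z' \]
outside an event of probability $O(\sqrt dL_0/\sigma_0)$. Each of $|Z|$ and $|Z'|$ exceeds $\sqrt d+\sqrt{2L_0}$ with probability at most $e^{-L_0}\leq1/\sigma_0$. Outside these three events,
\[ |X^\ast-\Sigma^{-1/2}G|\leq h,\qquad\text{where }h\lesssim\sqrt dL_0/\sigma_0. \]
By a theorem of Ball \cite{Ball} (see also \cite{Bentkus}), a standard Gaussian vector lies within distance $h$ of the boundary of a given convex set with probability $O(d^{1/4}h)$. This proves \eqref{eq:convex}. \qed

\section{Sharpness of results}\label{sec:sharp}

Our examples are products of dilated binomial variables, like those used in one dimension in \cite{MS}.

\begin{observation}\label{obs:lattice}
Let $X=k(W_1,\ldots,W_d)$, where the $W_i$ are integer-valued and have variance at least $1/4$. Then every coupling of $X$ with $G\sim N(\mu,\Sigma)$ has $\E|X-G|^2\gtrsim k^2d$.
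\end{observation}

\begin{proof}
The fractional part of $G_i/k$ has a density bounded by an absolute constant. So the mean square distance from $G_i$ to $k\Z$ is at least a constant times $k^2$.
\end{proof}

For Theorem~\ref{thm:sector}, take the $W_i$ to be independent $\mathrm{Bin}(m,1/2)$ variables. Then $f_X$ is proportional to $\prod_i(1+z_i^k)^m$, and the hypothesis holds with $\delta=\pi/k$. So $d^{-1}\E|X-G|^2\gtrsim\delta^{-2}$ for all $d$ and $m$. The case $k=1$ shows that the distance in Corollary~\ref{cor:stable} can be at least a constant times $\sqrt d/\sigma$.

For Theorem~\ref{thm:disc}, let $n$ be large and $\delta\in[n^{-1/2},1)$. Put $k=\lfloor(\log n)/(4\delta)\rfloor$ and $m=\lfloor n/k\rfloor$, and take the $W_i$ to be independent $\mathrm{Bin}(m,1/m)$ variables. Every zero of $f_X$ has a coordinate of modulus
\[ (m-1)^{1/k}\geq n^{1/(4k)}\geq1+\delta. \]
So the hypothesis holds, and $d^{-1}\E|X-G|^2\gtrsim(\log n)^2/\delta^2$ for all $d$.

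Finally, we show that the power of $d$ in \eqref{eq:TV} is correct. Let $X$ have independent $\mathrm{Bin}(m,1/3)$ coordinates, so that we may take $\delta=\pi$, and $\sigma^2=\sigma_0^2=2m/9$. Let $t\leq\sigma^2$. Expanding the characteristic function gives
\[ \E\sin\big((X_1-\mu_1+\sqrt tZ_1)/\sigma\big)=-e^{-(1+t/\sigma^2)/2}\Big(\frac1{18\sigma}+O(\sigma^{-2})\Big). \]
The corresponding Gaussian expectation is zero. So, for large $m$, each coordinate is at total variation distance $\gtrsim1/\sigma$ from its Gaussian counterpart, and the Hellinger affinity of the two is at most $1-c/\sigma^2$. Affinities multiply over independent coordinates. Therefore the left-hand side of \eqref{eq:TV} is at least $1-e^{-cd/\sigma^2}$, which tends to $1$ when $d/\sigma^2\to\infty$.

\end{document}
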